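# Thermodynamic graph-rewriting at large volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** A thermodynamic graph-rewriting model consists of finitely many reversible rules and finitely many weighted energy patterns. It may generate infinitely many species, and at large volume it may form a gel. We determine the long-run behaviour of all closed models in which every bond can be broken and a standard siphon condition holds. The patterns, costs and local kinetics are arbitrary. To such a model we attach an explicit free energy $\Phi$ in finitely many variables. We prove that (i) every solution of the rate equations with finite free energy converges to a single equilibrium, given by a critical point of $\Phi$; and (ii) in volume $V$ the Markov chain has mixing time $e^{DV}$ up to polynomial factors, where $D$ is the depth of the deepest trap of $\Phi$.

Convergence is algebraic at worst, and exponential at a non-degenerate limit. It rests on a linear inequality between free energy and dissipation on trees. Equilibria can be computed from a finite polynomial system, without listing the species. For unbranched polymers, and for all these models at low density, the equilibrium is unique and globally attracting, and mixing is polynomial.

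## 1. Introduction

Graph-rewriting languages such as Kappa and BNGL describe a biochemical system by a few local rules on agents and bonds. The molecular species are left implicit, and there are infinitely many of them as soon as agents can polymerize. Whether a given rule set has an energy function is undecidable [10]. Danos, Harmer and Honorato-Zimmer [8] therefore start from the energy. Out of reversible generating rules and a finite list of weighted patterns, they build a rule set whose Markov chain converges to the Boltzmann distribution. A similar scheme is available in BioNetGen [22].

One specifies an energy in order to know in advance what a model will do, and the convergence of a finite Markov chain does not yet tell us that. The Boltzmann distribution is a sum over all graphs, in which entropy competes with energy. It may also be approached so slowly that no simulation ever sees it. The question which remains is "where does a large system go, and how long does it take?"

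We answer this for closed models in which every bond can be broken, under a standard condition on siphons. The class contains the models built on the canonical generators of [8], whatever the patterns, the costs and the kinetic model. The answer is read off one function $\Phi$ of finitely many variables. Every solution of the rate equations with finite free energy converges to a single equilibrium, even when it goes through gelation, and the equilibria are the critical points of $\Phi$ (Th. 4.4). The barriers of $\Phi$ give the mixing time of the Markov chain up to polynomial factors (Th. 5.2). The rate equations do not close on the variables of $\Phi$. The reduction is possible because the free energy stored in all the other correlations is at most a constant times the dissipation (Prop. 4.1).

For finitely many species, the theory of convergence goes back to Horn and Jackson [16]. The siphon condition is that of Angeli, De Leenheer and Sontag [1], and the recent proofs of the global attractor conjecture dispense with it [7, 20, 21]. These results use a finite-dimensional state space and a strictly convex free energy. We have neither, and equilibria need not be unique (§6). For infinitely many species, convergence is known for classes of coagulation–fragmentation equations, where a cluster is described by its size [2, 6], and for solvable models of reversible gelation [12]. Rate equations for graph patterns are derived in [9].

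The static part of our analysis is borrowed. The function $\Phi$ is a Bethe free energy. Its entropy term, the counting formula behind it and the Bethe states of §3.3 are those of Bordenave and Caputo [4]; see also [5, 24]. The link between its critical points and fixed-point equations is familiar from belief propagation [25].

Such free energies are known to decrease along Glauber dynamics on a fixed tree [23], and along a Markovian closure of interacting diffusions on a tree [17]. The latter paper obtains a rate of convergence on the line and leaves branching trees open. In our setting the bonds move, and we use this to obtain rates in every degree. For mixing, the closest result we know is the fast/slow dichotomy of Bhamidi, Bresler and Sly [3] for dense exponential random graphs with attractive interactions.

**Outline:** After a running example, we set up site graph rewriting in volume $V$ and its rate equations. Next we construct the free energy and show that it decreases. We then bound the deep correlations and the gradient of $\Phi$ by the dissipation, which leads to the convergence theorem. The mixing theorem comes after. A bistable gel ends the paper.

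### 1.1. Running example: Chains and triangles

We take up the running example of [8]. Agents of types $1,2,3$ have a left and a right site, and the right site of $i$ can bind the left site of $i+1$ modulo $3$. In volume $V$, each possible bond forms at a rate of order $1/V$, and each bond breaks at a rate of order $1$.

A chain of three agents with free ends can also close into a triangle. This needs no encounter, so it should happen at a rate of order $1$. We represent it by a reversible rule which replaces the chain by one agent of a fourth type $T$. Any ring of bounded size can be treated in this way. We give $T$ the cost $\epsilon_T$ and everything else the cost $0$. Our goal is to predict the fraction of agents which end up in triangles.

## 2. Site graph rewriting in volume $V$

### 2.1. Site graphs

We fix a finite set $\mathcal A$ of *agent types*, with internal states absorbed into the type. Each type has finitely many named *sites*. Each site has a *kind*, and a symmetric *contact* relation says which kinds may bind. We suppose that some may.

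A *pattern* is a finite set of typed agents, together with disjoint *bonds* between sites in contact. Each remaining site is declared either *free* or *open* (unspecified). A *mixture* is a pattern with no open site, a *complex* is a connected mixture, and a *tree* is a connected acyclic pattern. Loops and double bonds count as cycles. We write $|p|$ for the number of agents of $p$, $y(p)\in\mathbb N^{\mathcal A}$ for their numbers by type, and $\chi(p)$ for $|p|$ minus the number of bonds.

An *embedding* is an injective map on agents which preserves types, bonds and free sites. We write $n(p,x)$ for the number of embeddings of $p$ in $x$. Site graphs are *rigid*: an embedding of a connected pattern is determined by the image of any one agent.

### 2.2. Rules

A *generator* $g=(L,R)$ is a pair of non-empty acyclic patterns, with a kind-preserving bijection between their open sites. An *event* $e$ is a generator together with an embedding of $L$ in a mixture $x$. It replaces the image of $L$ by a copy of $R$, each open site of $R$ taking the place of the matching site of $L$. This gives a mixture $x^*$, and an inverse event $e^*$ of $g^*=(R,L)$.

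We fix a finite set $\mathcal G$ of generators, closed under inversion, and a vector $\rho\in\mathbb R_{\ge0}^{\mathcal A}$ of initial densities. Let $\Lambda$ be the lattice generated by the vectors $y(R)-y(L)$, let $\Lambda_{\mathbb R}$ be its span, and put
$$Y=(\rho+\Lambda_{\mathbb R})\cap\mathbb R_{\ge0}^{\mathcal A}.$$
A set of types is *self-contained* if, whenever it contains all the types of some $L$, it contains those of the corresponding $R$. We assume throughout:

- **(H1)** For any two sites in contact, $\mathcal G$ contains the rule which binds them, with all other sites of the two agents open. Hence it also contains the rule which unbinds them.
- **(H2)** $Y$ is bounded, and no $y\in Y$ is supported in a proper self-contained set.

The complements of self-contained sets are the siphons, so (H2) is the condition of [1] for a closed system. Both hypotheses hold for the canonical generators of [8], once agents absent from $\rho$ are discarded. They also hold in the running example. They allow any further reversible rules, such as catalysis or bond exchange, provided (H2) survives.

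By compactness there is $\delta>0$ such that, for every $y\in Y$, the types with $y_a\ge\delta$ lie in no proper self-contained set. We call these types *abundant*.

### 2.3. CTMC semantics

We fix a finite set $\mathcal P$ of connected patterns with real costs, and put $E(x)=\sum_{p\in\mathcal P}\epsilon(p)\,n(p,x)$. Each event has a constant $\kappa(e)>0$, which depends only on $g$ and on the part of $x$ within a fixed distance of the image of $L$. We require
$$\kappa(e^*)/\kappa(e)=\exp\big(E(x^*)-E(x)\big).\tag{1}$$
The construction of [8] supplies such constants.

In volume $V$, the event has rate $V^{1-\chi(L)}\kappa(e)$. Since $\chi(L)$ is the number of components of $L$, this is the usual mass-action scaling. By convention, the rules of (H1) also act when the two sites belong to one agent, with the same powers of $V$.

The state space $\Omega_V$ consists of the mixtures with $y(x)\in\lfloor V\rho\rfloor+\Lambda$, up to isomorphism. They have $O(V)$ agents. The chain $X_t$ has detailed balance for
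$$\pi(x)=\frac1Z\,\frac{V^{\chi(x)}e^{-E(x)}}{|\operatorname{Aut}x|}.\tag{2}$$
Indeed, summing $1/|\operatorname{Aut}x|$ over events amounts to summing $1/|\operatorname{Aut}(x,e)|$ over isomorphism classes of pairs $(x,e)$. The bijection $(x,e)\mapsto(x^*,e^*)$ preserves these groups and the number $\chi(x)-\chi(L)$, and (1) does the rest. The argument balances every class of events separately against its inverse.

Below, $V$ is large. Constants $C,c>0$ may depend on the model and on the patterns or depths under discussion, but never on $V$ or on time.

### 2.4. Views, stars and states

The *view* of depth $0$ at a site is its name and the type of its agent. The view of depth $j+1$ records in addition, for every other site of that agent, either "free" or the view of depth $j$ at its partner. The *star* of depth $j$ at an agent records its type and, for each of its sites, either "free" or the view of depth $j$ at the partner.

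These recursions make sense in any mixture, cyclic or not. We write $N_j(x)$ for the vector which counts the stars of depth $j$ in $x$. We also regard views and stars as trees whose last layer has open sites.

A star $\sigma$ of depth $j$ determines the view $u_i$ of depth $j$ at each site $i$ of its centre. If $i$ is bound, it also gives the view $v_i$ at the partner, and we call $(u_i,v_i)$ the *colour* of $i$. For a vector $m$ indexed by these stars, let $y(m)$ be its marginal on the type of the centre, and put
$$b(u,v)=\sum_{(\sigma,i):\ i\text{ has colour }(u,v)}m(\sigma),\qquad \nu(u)=\sum_{(\sigma,i):\ i\text{ free},\ u_i=u}m(\sigma).$$
Pairs $(u,v)$ are always understood to be in contact. We say that $m$ is *balanced* if $b$ is symmetric. Let $K_j$ be the polytope of balanced $m\ge0$ with $y(m)\in Y$. For $x\in\Omega_V$, the vector $N_j(x)/V$ is within $O(1/V)$ of $K_j$: just add the free agents lost in rounding $V\rho$.

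A *state* is a sequence $\mu=(m_j)_{j\ge0}$, with $m_j\in K_j$, which is compatible with truncation. To define the *density* $[p]$ of a tree $p$, choose a root in $p$ and sum $m_j(\sigma)$, for $j\ge|p|$, over the stars in which $p$ embeds with its root at the centre. By balance, moving the root along a bond does not change the result.

Densities are uniformly bounded and determine the state. They are also *additive*: splitting an open site into its possible cases splits $[p]$ accordingly. States may give weight to infinite trees, which represent a gel.

### 2.5. Rate equations

A *refinement* $h=(L_h,R_h)$ of depth $j$ of a generator attaches to each open site of $L$, and to the matching site of $R$, either "free" or a view of depth $j$. Distinct refinements of the same depth have no event in common.

We fix $r\ge1$ so large that $\kappa$ takes a single value $k(h)$ on the events of each refinement of depth at least $r-1$. The *flux* of $h$ in a state is $J(h)=k(h)\prod_q[q]$, where $q$ runs over the components of $L_h$. The *rate equations* are, for all trees $p$,
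$$\frac{d}{dt}[p]=\sum_{h\text{ of depth }j}J(h)\,\big(n(p,R_h)-n(p,L_h)\big),\qquad j\ge\max(r,|p|).\tag{3}$$
Only the embeddings of $p$ which meet $R$ or $L$ contribute. We call the two corresponding sums the *gain* and the *loss*.

**Lemma 2.1.** *The right side of (3) does not depend on $j$, and the loss is at most $C[p]$. There is at most one solution in the set of states with a given initial value.*

*Proof.* Order the agents of $p$. Sort the terms of the gain by the truncation $h_0$ of $h$ to depth $r$, by the first agent of $p$ sent into $R$, and by its image. There are at most $C_0|p|$ classes, with $C_0$ independent of $p$.

By rigidity, these data determine how $p$ overlaps $R_{h_0}$. What remains of $p$ consists of subtrees and free sites, to be attached at open sites of $R_{h_0}$. Attach them to $L_{h_0}$ instead. By additivity, the class contributes either $0$, or $k(h_0)$ times the product of the densities of the resulting components. These have at most $|p|+C_0$ agents. The loss is sorted in the same way, and there one of the components contains $p$.

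Given two solutions, let $\Delta_n(t)$ be the largest difference of their densities on trees with at most $n$ agents. For a suitable integer $C_1$ we have $\Delta_n(t)\le C_1n\int_0^t\Delta_{n+C_1}$. Iterating $i$ times gives $\Delta_n(t)\le C(C_1^2t)^i\binom{n+i-1}{i}$. So $\Delta_n(t)=0$ for all $n$ when $t<C_1^{-2}$, and we can repeat the argument on later intervals. ∎

## 3. Free energy

### 3.1. The function $\Phi$

In each acyclic energy pattern, replace "free" by "open, minus all the ways of being bound to a fresh agent". This gives finitely many weighted trees with no free site. They assign the energy $E$ to every mixture without short cycles. We increase $r$, if needed, so that they have at most $r$ agents.

For a star $\sigma$ of depth $r$, let $U(\sigma)$ be the total cost of the embeddings of these trees in $\sigma$ which cover the centre. For views $u,v$, let $U(u,v)$ be the total cost of the embeddings which use a bond joining $u$ to $v$. This is the energy of forming that bond, and it depends only on the truncations of $u,v$ to depth $r$. If $\sigma\setminus i$ denotes $\sigma$ with site $i$ made free, then $U(\sigma)-U(\sigma\setminus i)=U(u_i,v_i)$.

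A tree has one more agent than it has bonds. So the energy density of a state is the following linear function of $m=m_r$:
$$\mathsf E(m)=\sum_\sigma m(\sigma)U(\sigma)-\frac12\sum_{u,v}b(u,v)U(u,v).\tag{4}$$
Writing $b_j$ for the colour densities of $m_j$, we define
$$\Phi_j=\mathsf E+\sum_\sigma m_j(\sigma)\big(\log m_j(\sigma)-1\big)-\frac12\sum_{u,v}b_j(u,v)\big(\log b_j(u,v)-1\big).\tag{5}$$
For $j\ge r$ this is a continuous function of $m_j\ge0$ alone. On bounded sets it changes by $O(V^{-1}\log V)$ over a distance $O(1/V)$.

We put $K=K_r$ and $\Phi=\Phi_r$, and write $\Phi_{\min}$ for the minimum of $\Phi$ on $K$. The *free energy* of a state is $F=\sup_j\Phi_j$. It is lower semicontinuous.

### 3.2. Counting mixtures

Put $\tilde E(x)=\mathsf E(N_r(x))$, and define $\tilde\pi$ and $\tilde Z$ by (2) with $\tilde E$ in place of $E$. Let $\operatorname{cyc}_\ell(x)$ be the number of bonds which lie on cycles of length at most $\ell$.

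For some $\ell_0$, the two energies agree when $\operatorname{cyc}_{\ell_0}=0$. Deleting a bond changes each of them by $O(1)$, so $|E-\tilde E|\le C\operatorname{cyc}_{\ell_0}$.

**Lemma 3.1.** *Fix $\ell$, $a>0$ and $\eta\in(0,1)$.*

*(i) For $z\in\Omega_V$ we have $\sum_S(a/V)^{|S|}\le C$. Here $S$ runs over the sets of bonds which can be added to $z$ so that each lies on a cycle of length at most $\ell$ in $z+S$.*

*(ii) The ratio $Z/\tilde Z$ is bounded above and below, and $e^{a\operatorname{cyc}_\ell}$ has bounded mean under $\pi$ and $\tilde\pi$. For any set $\Gamma$ of mixtures, $\pi(\Gamma)\le C\tilde\pi(\Gamma)^{1-\eta}$ and $\tilde\pi(\Gamma)\le C\pi(\Gamma)^{1-\eta}$.*

*Proof.* (i) Cover $S$ by a minimal family of short cycles, say $n$ of them. Each contains a bond of $S$ which lies in none of the others. So $S$ can be obtained in $n!$ different ways by $n$ steps, each of which completes a short cycle and adds at least one bond.

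A step which adds $i$ bonds joins $i$ existing paths of bounded length, so it can be made in $O(V^i)$ ways. The choices for one step therefore have total weight at most a constant $C'$. The sum is at most $\sum_nC'^n/n!$.

(ii) Label the agents of each type, so that $1/|\operatorname{Aut}x|$ is replaced by a factor which depends only on $y(x)$. The weight of $z+S$ is then at most $(C/V)^{|S|}$ times that of $z$.

Let $x^\circ$ be $x$ with all its bonds on short cycles deleted. By (i) with $z=x^\circ$, the sum of all weights multiplied by $e^{a\operatorname{cyc}_\ell}$ is at most $C$ times the weight of $\{\operatorname{cyc}_\ell=0\}$. This holds for both energies, and for $\ell=\ell_0$ the last weight is the same for both. The final claim follows by Hölder's inequality. ∎

Call $N$ *admissible* if it is a balanced vector of non-negative integers, all its $b(u,u)$ are even, and $y(N)\in\lfloor V\rho\rfloor+\Lambda$. Every $N_j(x)$ is admissible, and there are polynomially many admissible vectors. The *fibre* of $N$ is the set of mixtures with star counts $N$, and $\tilde\pi(N)$ denotes its probability.

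**Lemma 3.2.** *Fix $j\ge r$. Every point of $VK_j$ is within $O(1)$ of an admissible vector. For admissible $N$,*
$$\log\tilde\pi(N)=-V\big(\Phi_j(N/V)-\Phi_{\min}\big)+O(\log V).\tag{6}$$

*Proof.* *Rounding*: A point of $Y$ with maximal support has self-contained support, so it is positive. Start with free agents at these densities, and use a small part of them to build complexes containing every star. This gives a positive point of $K_j$.

Without the sign condition, the admissible vectors form a coset of a lattice. This lattice spans the directions of $K_j$, which form a rational subspace. The coset contains the star counts of $\lfloor V\rho\rfloor$ free agents. So we can move a point of $VK_j$ a bounded distance towards the positive point, and round it without making any coordinate negative.

*Counting*: We use the configuration model of [4]. Take $N(\sigma)$ agents marked $\sigma$, for each $\sigma$. Pair the sites of colour $(u,v)$ with those of colour $(v,u)$ in any way. By induction on $i\le j$, the actual view of depth $i$ at each site is the one announced by the mark. So every agent has its mark as its star.

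The fibre consists of these pairings modulo permutations of equally marked agents. With $b$ now computed from $N$, this gives
$$\sum_{x\text{ in the fibre}}\frac1{|\operatorname{Aut}x|}=\frac{\prod_{\{u,v\},\,u\ne v}b(u,v)!\ \prod_u(b(u,u)-1)!!}{\prod_\sigma N(\sigma)!}.$$
On the fibre, $\chi=\sum N-\frac12\sum b$ and $\tilde E=\mathsf E(N)$. By Stirling's formula its weight is $\exp(-V\Phi_j(N/V)+O(\log V))$. Summing at depth $r$ and using the first part gives $\log\tilde Z=-V\Phi_{\min}+O(\log V)$. ∎

### 3.3. Bethe states

Given a state, we describe a typical bound site by its own view $A_j$ and its partner's view $B_j$, with joint weights $b_j$. We describe a typical agent by its star $S_j$, with weights $m_j$.

Entropies $H$ are computed as $-\sum w\log w$ with these unnormalized weights. Conditional entropies are then the usual ones multiplied by the total mass, so the usual inequalities hold.

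**Lemma 3.3.** *For every state and every $j\ge0$,*
$$0\le\Phi_{j+1}-\Phi_j\le H(B_{j+1}\mid A_j,B_j)-H(B_{j+1}\mid A_{j+2},B_j).\tag{7}$$
*Every $m\in K_j$ extends to exactly one state $\beta(m)$ for which $\Phi_j=\Phi_{j+1}=\cdots$.*

*Proof.* Put $H_i=H(B_{j+1}\mid A_{j+i},B_j)$, so that $H_0\ge H_1\ge H_2$. By the chain rule and the symmetry of $b_{j+1}$,
$$\Phi_{j+1}-\Phi_j=\tfrac12H(A_{j+1},B_{j+1}\mid A_j,B_j)-H(S_{j+1}\mid S_j)=\tfrac12(H_0+H_1)-H(S_{j+1}\mid S_j).$$
Given $S_j$, the star $S_{j+1}$ is the list of the views $B_{j+1}$ at the bound sites. The entropy of a list is at most the sum of the entropies of its entries. It is at least the sum of their entropies given all the other entries.

Now $S_j$ with a marked bound site is the same thing as $(A_{j+1},B_j)$. Adding the other entries turns this into $(A_{j+2},B_j)$. Hence $H_2\le H(S_{j+1}\mid S_j)\le H_1$, and (7) follows.

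The difference vanishes iff $H(S_{j+1}\mid S_j)=H_1=H_0$. This says that the entries are independent given $S_j$, each with a law which depends only on the colour $(u,v)$ of its site. Write $m(v',u)$ for the weight of the marked star with own view $v'$ and partner view $u$. By symmetry, the law must give an extension $v'$ of $v$ the probability $m(v',u)/b_j(u,v)$.

Conversely, this recipe yields $b_{j+1}(u',v')=m(u',v)\,m(v',u)/b_j(u,v)$, which is symmetric. So it defines a point of $K_{j+1}$, and we iterate. ∎

We call $\beta(m)$ the *Bethe state* of $m$.

### 3.4. The free energy decreases

Put $\psi(s,s')=(s-s')\log(s/s')$, with $\psi(0,0)=0$. This function is non-negative, lower semicontinuous, convex and homogeneous, hence subadditive. The *dissipation* of a state is
$$I=\sup_{j\ge r}I_j,\qquad I_j=\frac12\sum_{h\text{ of depth }j}\psi\big(J(h),J(h^*)\big).$$
By subadditivity, $I_j$ increases with $j$. We write $\operatorname{KL}(P)$ for the relative entropy of a law $P$ with respect to $\pi$.

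**Proposition 3.4.** *(i) Suppose that the initial laws satisfy $\operatorname{KL}(P_0)=O(V)$, and that $n(p,X_0)/V$ tends in probability to the density of $p$ in a state $\mu_0$, for every tree $p$. Then $F(\mu_0)<\infty$, the rate equations have a solution $\mu_t$, and $n(p,X_t)/V\to[p]_t$ in probability.*

*(ii) Every state with $F(\mu_0)<\infty$ arises in this way, and*
$$F(\mu_t)+\int_s^tI(\mu_\tau)\,d\tau\le F(\mu_s)\qquad(0\le s\le t).\tag{8}$$

Part (i) is a routine law of large numbers, which we need in order to obtain (8).

*Proof.* *The limit*: The relative entropy of the law $P_t$ of $X_t$ decreases in time. By Lemma 3.1 and the variational formula for entropy, $a\,\mathbb E\operatorname{cyc}_\ell(X_t)\le\operatorname{KL}(P_0)+C_a$ for every $a$. So $\mathbb E\operatorname{cyc}_\ell(X_t)=o(V)$, uniformly in $t$.

Events have total rate $O(V)$, and each changes $n(p,\cdot)$ by $O(1)$. So the processes $n(p,X_t)/V$ are tight, their martingale parts vanish, and their limits are Lipschitz. The limits are paths of states, since star counts and embedding counts differ by $O(\operatorname{cyc}_\ell)$.

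An event belongs to a refinement of depth $j$ unless it occurs near a short cycle, or two components of $L$ land near each other. These exceptions have total rate $O(1+\operatorname{cyc}_\ell)$. Also, $n(L_h,x)$ is the product of the counts of its components, up to $O(V^{\chi(L)-1})$. So every limit solves (3), and it is unique by Lemma 2.1.

*Lower bound on entropy*: For any set $\Gamma$ we have $\operatorname{KL}(P)\ge-P(\Gamma)\log\pi(\Gamma)-\log2$. Take for $\Gamma$ the set where $N_j/V$ is close to its limit. Lemmas 3.1 and 3.2, applied for every $j$, give
$$\liminf_V\ \operatorname{KL}(P_t)/V\ge F(\mu_t)-\Phi_{\min}.$$
This completes (i).

*Initial laws*: Let $F(\mu_0)<\infty$. Condition $\pi$ on the fibre of an admissible vector within $O(1)$ of $Vm_j$. By the same lemmas, $\operatorname{KL}/V$ tends to $\Phi_j(m_j)-\Phi_{\min}$. Letting $j$ grow slowly with $V$, we obtain laws with $\operatorname{KL}(P_0)/V\to F(\mu_0)-\Phi_{\min}$ whose star densities tend to those of $\mu_0$. Short cycles are negligible as above, so (i) applies.

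*Dissipation*: With $q$ the rate matrix,
$$-\frac d{dt}\operatorname{KL}(P_t)=\frac12\sum_{x,x'}\psi\big(P_t(x)q(x,x'),\,P_t(x')q(x',x)\big).$$
Each class of events is balanced against its inverse, so the sum splits exactly over the refinements of depth $j$ and a remainder. Drop the remainder and use subadditivity within each refinement. The expected total rate of $h$, divided by $V$, tends to $J(h)$. So the lower limit of the right side, divided by $V$, is at least $I_j(\mu_t)$ for every $j$.

Fatou's lemma gives (8) for $s=0$. For other $s$, restart from $\mu_s$ and use uniqueness. ∎

The entropy hypothesis holds for any acyclic initial mixture $x$. Indeed, rigidity gives $|\operatorname{Aut}x|\le|x|^{\chi(x)}$, so $\pi(x)\ge e^{-CV}$. It also holds when one starts from the Boltzmann distribution of other costs, gel or not.

## 4. Convergence

### 4.1. Breaking bonds destroys correlations

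The difference $F-\Phi$ is the free energy stored in correlations deeper than $r$. The following inequality controls all depths with a single constant.

**Proposition 4.1.** *For every state, $0\le F(\mu)-\Phi(m_r)\le C\,I(\mu)$.*

*Proof.* Fix $n>r$. In (7), condition on less in the first term and on more in the second. For $r\le j<n$ this gives
$$\Phi_{j+1}-\Phi_j\le H(B_{j+1}\mid A_r,B_j)-H(B_{j+1}\mid A_{n+1},B_j).$$
As $B_j$ is a function of $B_{j+1}$, both terms telescope. With $\operatorname{MI}$ for mutual information,
$$\Phi_n-\Phi_r\le H(B_n\mid A_r,B_r)-H(B_n\mid A_{n+1},B_r)\le\operatorname{MI}(A_{n+1};B_{n+1}\mid A_r,B_r).$$

By (H1), every pair $u,v$ of views of depth $n+1$ gives a refinement $h$ of depth $n$ of an unbinding rule. Its flux is $k(h)b(u,v)$, and by (1) the flux of $h^*$ is $k(h)w(u,v)$, where $w(u,v)=e^{-U(u,v)}\nu(u)\nu(v)$. The constants $k(h)$ take finitely many values. Hence, with $c$ independent of $n$,
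$$I\ge c\sum_{u,v}\psi(b,w)\ge c\sum_{u,v}\Big(b\log\frac bw-b+w\Big).$$

Group the pairs by their truncations to depth $r$. On each group $U$ is constant, so $w$ is a product measure. The sum over the group is at least its $b$-mass times the relative entropy of the normalized $b$ with respect to the normalized $w$. Relative entropy with respect to a product is at least the mutual information. So $I\ge c\,(\Phi_n-\Phi_r)$, and we let $n\to\infty$. ∎

### 4.2. Every tree stays present

**Lemma 4.2.** *For every tree $p$ there is $c_p>0$ such that $[p]_t\ge c_p$ along every solution, for all $t\ge1$.*

*Proof.* Fix $s\ge0$. Call $p$ *available* if, for every $\eta>0$, it has a positive lower bound on $[s+\eta,s+1]$ which depends only on $p$, $\eta$ and the set of types abundant at time $s$. By Lemma 2.1, $[p]'\ge\text{gain}-C[p]$. So $p$ is available as soon as its gain has such bounds.

Identify a type with its one-agent pattern with all sites open. Abundant types are available. Let $a_i$ be the agent $a$ with its first $i$ sites free and the others open. Unbinding gives $a_{i+1}$ a gain of at least $c([a_i]-[a_{i+1}])$, so $[a_{i+1}]'\ge c[a_i]-C[a_{i+1}]$. Thus the free agent of an available type is available.

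By binding, so is every acyclic complex made of available types. So is every tree made of them, since it occurs in such a complex. Applying the generators now shows that the available types form a self-contained set. By (H2) this set is $\mathcal A$. Finally, there are only finitely many possible sets of abundant types. ∎

### 4.3. Dissipation controls the gradient

We have $\psi(s,s')\ge(s-s')^2/\max(s,s')$, and fluxes are bounded. Pairing $h$ with $h^*$ in (3) therefore gives
$$\Big|\frac d{dt}[p]\Big|\le C\sqrt I.\tag{9}$$

Now consider a solution at a time $t\ge1$, and put $m=m_r$. Let $\lambda_a$ be the density of the free agent $a$, multiplied by $e^{E(a)}$. We write $s\simeq s'$ when $|\log(s/s')|\le C\sqrt I$. Gradients are taken within the affine hull of $K$.

**Lemma 4.3.** *For views $u,v$ of any fixed depth $j\ge r$, stars $\sigma$ of depth $r$ with centre of type $a$, any fixed acyclic complex $q$, and generators $(L,R)$,*
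$$b(u,v)\simeq e^{-U(u,v)}\nu(u)\nu(v),\qquad m(\sigma)\simeq\lambda_ae^{-U(\sigma)}\prod_{i\text{ bound}}\nu(v_i),\tag{10}$$
$$[q]\simeq\lambda^{y(q)}e^{-E(q)},\qquad\lambda^{y(L)}\simeq\lambda^{y(R)}.\tag{11}$$
*Moreover, $|\nabla\Phi(m)|\le C\sqrt I$.*

*Proof.* Since $\psi(s,s')\ge\min(s,s')\log^2(s/s')$, Lemma 4.2 gives $J(h)\simeq J(h^*)$ for each fixed $h$. For unbinding, this is the first relation of (10).

Take this relation at depth $r+1$ and sum over the last layer of $v$. We get $m(\sigma)\simeq e^{-U(u_i,v_i)}\,m(\sigma\setminus i)\,\nu(v_i)$. Freeing the sites one at a time gives the second relation.

Cutting the bonds of $q$ one at a time gives the first relation of (11). The second follows from it and from (1), for the refinement which makes all open sites free.

Let $\dot m$ be a unit direction of $K$, with colour densities $\dot b$. By (4) and (5), the derivative of $\Phi$ in this direction is
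$$\sum_\sigma\dot m(\sigma)\big(U(\sigma)+\log m(\sigma)\big)-\frac12\sum_{u,v}\dot b(u,v)\big(U(u,v)+\log b(u,v)\big).$$
By (10), this equals
$$y(\dot m)\cdot\log\lambda+\frac12\sum_{u,v}\dot b(u,v)\big(\log\nu(v)-\log\nu(u)\big)+O(\sqrt I).$$
The sum vanishes because $\dot b$ is symmetric. The first term is $O(\sqrt I)$ by (11), because $y(\dot m)\in\Lambda_{\mathbb R}$. ∎

### 4.4. The convergence theorem

An *equilibrium* is a stationary state with finite free energy. Consider unknowns $\lambda_a$, one for each type, and $\nu_u$, one for each view of depth $r$. Put
$$m(\sigma)=\lambda_ae^{-U(\sigma)}\prod_{i\text{ bound}}\nu_{v_i}.$$
The *Bethe equations* are the finite polynomial system
$$\nu_u=\sum_{(\sigma,i):\ i\text{ free},\ u_i=u}m(\sigma),\qquad\lambda^{y(L)}=\lambda^{y(R)}\ \text{ for }(L,R)\in\mathcal G,\qquad y(m)\in\rho+\Lambda_{\mathbb R}.\tag{12}$$

We will use Łojasiewicz's inequality [19]: if $\Phi$ is real analytic near $m_0$, there is $\alpha\in(0,1)$ such that $|\Phi(m)-\Phi(m_0)|\le C|\nabla\Phi(m)|^{1+\alpha}$ near $m_0$.

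**Theorem 4.4.** *Assume (H1) and (H2).*

*(i) For a state $\mu$, the following are equivalent:*

- *(a) $\mu$ is an equilibrium;*
- *(b) $\mu=\beta(m)$, where $m$ comes from a positive solution of (12);*
- *(c) $\mu=\beta(m)$, where $m$ is a positive critical point of $\Phi$ on $K$.*

*(ii) Every solution of the rate equations with $F(\mu_0)<\infty$ converges to an equilibrium $\beta(m_\infty)$. There is $\theta>0$ such that $[p]_t-[p]_\infty=O(t^{-\theta})$ for every tree $p$. If the Hessian of $\Phi$ at $m_\infty$ is non-singular, the convergence is exponential.*

*Proof.* We write $m(t)$ for the component of depth $r$ of $\mu_t$.

*(a) implies (b)*: By (8), $I(\mu)=0$. So $\mu=\beta(m)$ by Prop. 4.1 and Lemma 3.3. The relations of Lemma 4.3 are now equalities between positive numbers, and they give (12).

*(b) implies (c)*: We have $m(\sigma)=e^{-U(u_i,v_i)}m(\sigma\setminus i)\nu_{v_i}$. Summing gives $b(u,v)=e^{-U(u,v)}\nu_u\nu_v$. So $m\in K$, and the derivative computed in Lemma 4.3 is zero.

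*(c) implies (a)*: Run the equations from $\beta(m)$, and put $G=\int_0^tI<\infty$. By (9) and Cauchy–Schwarz, $|m(t)-m|^2\le CtG$. Since $m$ is critical, for small $t$ we have
$$\Phi(m)-CtG\le\Phi(m(t))\le F(\mu_t)\le\Phi(m)-G.$$
So $G=0$ for small $t$, and $\beta(m)$ is stationary by (9).

*Decay of the dissipation*: Now take any solution with finite free energy. By (8), $F(\mu_t)$ decreases to a limit $F_\infty$, and
$$G(t):=\int_t^\infty I\le F(\mu_t)-F_\infty.$$
In particular $I\to0$ along some sequence $t_n\to\infty$.

By Lemma 4.2, for $t\ge1$ the point $m(t)$ stays in a compact set $K'$ of positive points of $K$, near which $\Phi$ is analytic. By Lemma 4.3, $K'$ contains a critical point. Łojasiewicz's inequality and compactness show that the set $\mathcal C$ of critical values on $K'$ is finite. They also give $\alpha\in(0,1)$ such that
$$\operatorname{dist}(\Phi(m),\mathcal C)\le C|\nabla\Phi(m)|^{1+\alpha}\qquad(m\in K').$$

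Prop. 4.1 and Lemma 4.3 then give $\operatorname{dist}(F(\mu_t),\mathcal C)\le CI+CI^{(1+\alpha)/2}$. The left side is bounded, so the term $CI$ can be dropped. Looking along $t_n$ shows that $F_\infty\in\mathcal C$. For large $t$ this is the nearest critical value, so almost everywhere
$$G\le C(-G')^{(1+\alpha)/2}.$$
It follows that $G(t)=O(t^{-(1+\alpha)/(1-\alpha)})$.

*Convergence*: With $\theta=\alpha/(1-\alpha)$, we have $\int_t^{2t}\sqrt I\le\sqrt{tG(t)}=O(t^{-\theta})$. Sum over dyadic intervals and use (9). Every density converges at the stated rate, and the limits form a state $\mu_\infty$.

Along $t_n$, we have $\nabla\Phi\to0$ and $F-\Phi\to0$. So $m_\infty$ is critical, and $F(\mu_\infty)\le F_\infty=\Phi(m_\infty)$ by lower semicontinuity. Hence $\mu_\infty=\beta(m_\infty)$.

*Exponential rate*: If the Hessian is non-singular, Łojasiewicz's inequality holds near $m_\infty$ with $\alpha=1$. Then $G\le-CG'$ for large $t$, and we conclude with $\int_t^{t+1}\sqrt I\le\sqrt{G(t)}$. ∎

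By Lemmas 3.1–3.3, the Boltzmann distribution concentrates on the Bethe states of the global minima of $\Phi$. The rate equations may select another critical point, as we will see in §6.

### 4.5. Models without a gel

A state is *gel-free* if all its agents lie in finite complexes. This means $\sum_qy(q)[q]/|\operatorname{Aut}q|=y(m)$, where $q$ runs over the acyclic complexes. Such a state is determined by the numbers $[q]$.

**Corollary 4.5.** *There is at most one gel-free equilibrium. Suppose that every agent has at most two sites, or that $\rho$ is scaled down by a small enough factor. Then there is exactly one equilibrium, and it attracts every state of finite free energy.*

*Proof.* Take two gel-free equilibria, with agent densities $y,y'$ and parameters $\lambda,\lambda'$. By (11),
$$\sum_q\frac{\psi([q],[q]')}{|\operatorname{Aut}q|}=(y-y')\cdot(\log\lambda-\log\lambda').$$
The right side is zero, since $y-y'\in\Lambda_{\mathbb R}$ and both logarithms are orthogonal to $\Lambda$. So the two states agree.

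Now take any equilibrium, with total agent density $|y|$, and any tree $p$ with an open site. Summing the first relation of (10) gives
$$[p\text{ with that site bound}]\le C_0|y|\,[p\text{ with that site free}],$$
where $C_0$ depends neither on $p$ nor on $\rho$. So the site is bound in a fraction at most $\zeta=C_0|y|/(1+C_0|y|)$ of the occurrences of $p$.

If agents have at most $d\ge2$ sites, the total density of paths with $j$ bonds is then $O(((d-1)\zeta)^j)$. This tends to $0$ when $d=2$, or when $|y|$ is small. In these cases every equilibrium is gel-free, and Th. 4.4 concludes. ∎

Returning to the running example, give each of the types $1,2,3$ the density $\rho$. By uniqueness, $\lambda_1=\lambda_2=\lambda_3=\lambda$. Each of the three chains with $j$ agents has density $\lambda^j$, and triangles have density $e^{-\epsilon_T}\lambda^3$. So $\lambda$ is the root in $(0,1)$ of
$$\frac{\lambda}{(1-\lambda)^2}+e^{-\epsilon_T}\lambda^3=\rho.$$
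Whatever the kinetics, the fraction of agents in triangles tends to $e^{-\epsilon_T}\lambda^3/\rho$. This puts a number on the competition between energy and entropy which [8] observes by simulation.

### 4.6. Energy patterns are no restriction

Th. 4.4 also covers detailed balanced rule sets which were not built from patterns. Suppose that (H1) and (H2) hold, and that positive constants $k(h)$ are given for the refinements of depth $r-1$. Suppose also that the resulting infinite reaction network, whose species are the acyclic complexes, has an energy $E$. This means that $E$ is additive over complexes and satisfies (1) for every reaction.

Then $E$ comes from finitely many patterns. The argument is the Möbius inversion of the Hammersley–Clifford theorem [13]; the inverse problem for particular rule formats is studied in [15].

For a set $S$ of bonds of an acyclic mixture $x$, let $x_S$ keep only these bonds, and put
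$$\hat E(S)=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}E(x_{S'}).$$
Then $E(x)=\sum_S\hat E(S)$. By (1), the energy of forming a bond depends only on the views of depth $r$ at its ends. So the terms of $\hat E(S)$ cancel whenever two bonds of $S$ are far apart or disconnected in $x_S$. Any other non-empty $S$ spans a tree of bounded size, and by additivity $\hat E(S)$ depends only on that tree. Finally, $\hat E(\emptyset)$ is a sum over agents.

Keep the given constants on the events which belong to refinements of some large fixed depth, and use $\kappa=e^{-\Delta E/2}$ on the others. This is a model in the sense of §2, with the same rate equations.

## 5. Mixing

We now turn to the Markov chain itself. Let $t_{\rm mix}$ be the first time at which its law is within $1/4$ of $\pi$ in total variation, from every initial mixture. Fix a global minimum $m_*$ of $\Phi$. As in the theory of simulated annealing [14], define
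$$D=\sup_{m\in K}\Big(\inf_{\omega}\ \max_{\omega}\Phi-\Phi(m)\Big),$$
where $\omega$ runs over the continuous paths in $K$ from $m$ to $m_*$. Note that $D=0$ iff all the sets $\{\Phi<s\}$ are path-connected.

### 5.1. Small edits take few events

Let $d(x,x')$ be the least number of events leading from $x$ to $x'$.

**Lemma 5.1.** *Fix $j$. If $x,x'\in\Omega_V$ become isomorphic after deleting at most $j$ agents and $j$ further bonds from each, then $d(x,x')\le C$.*

*Proof.* After boundedly many unbindings, both mixtures consist of a common part $z$ and boundedly many free agents. The difference of their type counts lies in $\Lambda$, so it is a sum of boundedly many vectors $y(R)-y(L)$. Each of these can be realized on free agents by assembling $L$, applying the generator and dismantling $R$. This needs only a bounded stock of free agents of every type, and the stock is restored at the end.

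The types with at least $\delta V/2$ agents in $z$ lie in no proper self-contained set. So we can detach boundedly many such agents from $z$, and make the stock from them by the same operations. After using the stock, we undo these steps. ∎

### 5.2. The mixing theorem

**Theorem 5.2.** *Assume (H1) and (H2). For large $V$ the chain is irreducible on $\Omega_V$, and*
$$V^{-C}e^{DV}\le t_{\rm mix}\le V^{C}e^{DV}.$$

*Proof.* We write $s\lesssim s'$ for $s\le V^Cs'$. For $P$ equal to $\pi$ or $\tilde\pi$, put
$$\mathcal E_P(f)=\sum_{d(x,x')=1}P(x)\big(f(x)-f(x')\big)^2,\qquad\tau(P)=\sup_f\frac{\operatorname{Var}_Pf}{\mathcal E_P(f)}.$$
Each mixture has polynomially many neighbours, and non-zero rates lie between $V^{-C}$ and $V^C$. By detailed balance, neighbours have $\pi$-weights within polynomial factors of each other. The same holds for $\tilde\pi$, since an event changes $E-\tilde E$ by $O(1)$.

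It follows that $\tau(P)\gtrsim1$. By Cauchy–Schwarz, it also follows that summing over $d(x,x')\le C$ instead changes $\mathcal E_P$ by at most a polynomial factor. We use this freely.

If $\tau(\pi)$ is finite, the chain is irreducible, and its relaxation time $t_{\rm rel}$ equals $\tau(\pi)$ up to polynomial factors. For a reversible chain, $t_{\rm rel}\log2\le t_{\rm mix}\le t_{\rm rel}\log(4/\min\pi)$ [18]. Here $\min\pi\ge V^{-CV}$. So it is enough to estimate $\tau(\pi)$.

*Removing short cycles*: Let $P,P'$ be $\pi,\tilde\pi$ in either order. Define $x^\circ$ as in Lemma 3.1, with $\ell=\ell_0$, and put $f^\circ(x)=f(x^\circ)$. By that lemma, the images of $P$ and $P'$ under $x\mapsto x^\circ$ are both within constant factors of $P$ restricted to $\{\operatorname{cyc}_{\ell_0}=0\}$.

An event affects short cycles only within a bounded distance. So by Lemma 5.1 the map $x\mapsto x^\circ$ sends neighbours to mixtures at bounded distance. Hence
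$$\operatorname{Var}_Pf^\circ\le C\operatorname{Var}_{P'}f^\circ\le C\tau(P')\,\mathcal E_{P'}(f^\circ)\lesssim\tau(P')\,\mathcal E_P(f).$$

Next, label the agents and go from $x$ to $x^\circ$ by $O(V)$ unbindings. By Lemma 3.1(i), the mixtures whose path visits a given $z$ have total weight at most $CP(z)$. So the mean of $(f-f^\circ)^2$ is $\lesssim\mathcal E_P(f)$. Altogether $\tau(P)\lesssim\tau(P')$. From now on we work with $\tilde\pi$, and drop it from the notation.

*Inside a fibre*: By the proof of Lemma 3.2, the law on a fibre of depth $r$ is the image of independent uniform pairings, one for each unordered colour. Each pairing is the image of a uniform permutation, and a transposition changes at most two bonds.

The walk which applies a uniformly random transposition of $n$ points at each step has spectral gap of order $1/n$ [11], and variance bounds tensorize. Therefore
$$\tilde\pi(N)\operatorname{Var}(f\mid N)\lesssim\mathcal E(f).\tag{13}$$

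*Between fibres*: Let $N,N'$ be admissible, with $|N-N'|\le C$, and let $x$ be in the fibre of $N$. Mark its agents by their stars. Remove and add boundedly many marked agents so as to obtain the counts $N'$. The surviving bonds still pair colours $(u,v)$ with $(v,u)$. Since $N'$ is admissible, this partial pairing can be completed. We obtain $x'$ in the fibre of $N'$, with $d(x,x')\le C$ by Lemma 5.1.

Let $\bar f(N)$ be the mean of $f$ on the fibre, and write
$$\bar f(N)-\bar f(N')=\big(\bar f(N)-f(x)\big)+\big(f(x)-f(x')\big)+\big(f(x')-\bar f(N')\big).$$
Square this, multiply by $\tilde\pi(x)$ and sum over the fibre. We have $\tilde\pi(x)\lesssim\tilde\pi(x')$, and each $x'$ is used polynomially often. With (13) for both fibres, we get
$$\tilde\pi(N)\big(\bar f(N)-\bar f(N')\big)^2\lesssim\mathcal E(f).\tag{14}$$

*Upper bound*: Let $N_*$ be an admissible rounding of $Vm_*$. Given an admissible $N$, choose $m\in K$ within $O(1/V)$ of $N/V$. Join $m$ to $m_*$ by a path on which $\Phi\le\Phi(m)+D+1/V$.

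Round this path by Lemma 3.2 and erase its loops. We obtain admissible vectors $N=N^0,\dots,N^s=N_*$, with bounded steps and with $s$ polynomial in $V$. By (6), $\tilde\pi(N)\lesssim e^{DV}\tilde\pi(N^i)$ for all $i$. So (14) gives
$$\tilde\pi(N)\big(\bar f(N)-\bar f(N_*)\big)^2\lesssim e^{DV}\mathcal E(f).$$
Add (13), and sum over the polynomially many $N$. This gives $\tau\lesssim e^{DV}$.

*Lower bound*: We may suppose $D>0$. Choose $m$ which attains the supremum in the definition of $D$ up to $1/V$, and let $N$ be an admissible rounding of $Vm$. One event changes the star counts by at most a constant $C_1$. Let $\Gamma$ be the union of the fibres which can be reached from $N$ by steps of size at most $C_1$, through admissible vectors $N'$ with
$$\Phi(N'/V)\le\Phi(m)+D-C_2V^{-1}\log V.$$

If $C_2$ is large, $N_*$ is not reached. Otherwise, joining nearby points of the convex set $K$ by segments would give a path from $m$ to $m_*$ which contradicts the choice of $m$.

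So, by (6), the indicator of $\Gamma$ has variance $\gtrsim e^{-V(\Phi(m)-\Phi_{\min})}$. Every event which leaves $\Gamma$ enters a fibre above the threshold. Hence $\mathcal E(1_\Gamma)\lesssim e^{-V(\Phi(m)+D-\Phi_{\min})}$, and $\tau\gtrsim e^{DV}$. ∎

Thus mixing is either polynomial or exponential, with nothing in between. Any two kinetic models can be treated with a common $r$, so they have the same exponent. The same goes for two sets of generators which satisfy our hypotheses and have the same lattice $\Lambda$. No choice of local rates, and no further local rule with the same conservation laws, can remove a barrier.

**Corollary 5.3.** *If the equilibrium is unique, and in particular in the two cases of Cor. 4.5, then $t_{\rm mix}\le V^C$.*

*Proof.* Run the rate equations from $\beta(m)$. This gives a path in $K$ from $m$ to the equilibrium, along which $\Phi(m(t))\le F(\mu_t)\le\Phi(m)$. Follow it by the reverse of the path obtained from $m_*$. Hence $D=0$. ∎

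## 6. A bistable gel

Three sites per agent are enough for the other behaviour to occur. Take two types, $+$ and $-$, with total density $1$. Each has three sites, and all sites are in contact. The generators bind, unbind and flip the type of an agent. Each free site costs $\gamma$, and so does each bond between opposite types; we call these *defects*. We take $\kappa=e^{-\Delta E/2}$, so that $r$ does not depend on $\gamma$.

Here $\Phi$ is $\gamma$ times the density of defects, plus the entropy terms of (5). We minimize it over the states with no defect and with given type densities $y_\pm$. By Lemma 3.3 this can be done at depth $0$, and the two types contribute separately.

For a type of density $y$, let $s_i\le\log3$ be the entropy of the name of the site bound to site $i$. Then
$$\sum m_0\log m_0\ge y\log y-y\sum_is_i,\qquad\frac12\sum b_0\log b_0=\frac{3y}2\log y-\frac y2\sum_is_i.$$
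So the minimum is attained when the three names are independent and uniform. Its value is
$$\varphi(y)=-\tfrac y2\,(\log y+3\log3-1),\qquad\text{and}\qquad 2\varphi(\tfrac12)-\varphi(1)=\tfrac12\log2.$$

We have $\Phi_{\min}\le\varphi(1)$. By compactness, the minimum of $\Phi$ on $\{y_+=y_-\}$ tends to $2\varphi(\frac12)$ as $\gamma\to\infty$. Exchanging the types sends $m_*$ to a global minimum, and every path between the two meets $\{y_+=y_-\}$. Therefore $D\ge\frac12\log2-o(1)$, and for large $\gamma$ mixing takes exponential time.

For such $\gamma$, start from equal numbers of free agents of the two types. By uniqueness the solution of the rate equations stays symmetric, and by Th. 4.4 it converges to a symmetric equilibrium. Mixtures close to this equilibrium have exponentially small Boltzmann probability. So the limits $V\to\infty$ and $t\to\infty$ do not commute.

## 7. Conclusion

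For closed thermodynamic models with breakable bonds and no siphon obstruction, one explicit function of finitely many variables determines the long-run behaviour. Its critical points are the equilibria, every trajectory of finite free energy converges to one of them, and its barriers give the mixing time. The function is computed from the energy patterns and the conservation laws, without enumerating any species. Given the energy, the kinetic model can decide which equilibrium is reached. It changes neither the list of equilibria nor the exponent $D$.

We have not removed the siphon condition. For finitely many species this is the content of the global attractor theorem [7, 20, 21]. Here one would need a substitute for Lemma 4.2 which holds along every positive trajectory. Our results also leave out bonds which can break only in certain contexts, and assemblies such as lattices in which rings fuse without bound. These are the settings in which one expects the undecidability of [10] to reappear.

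Finally, we have made no effort to optimize the polynomial in Th. 5.2. When $\Phi$ has a single, non-degenerate critical point, the exponential convergence of Th. 4.4 suggests a mixing time of order $\log V$. We leave this open.
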